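\documentclass[10pt,twocolumn,aps,prl,floatfix]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Heisenberg-Weyl Bloch vectors: the anti-commutativity bound without anti-commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The squared expectation values of pairwise anti-commuting Pauli operators sum to at most one. We extend this bound to Heisenberg-Weyl operators that merely fail to commute. If all commutation phases are at distance at least $\theta$ from zero, then the moduli of the expectation values, raised to an explicit power $p<4\pi/\theta$, sum to at most one. This holds for any number of operators, qudits or modes. No exponent below $2\pi/\theta$ gives a finite bound. The exponent $2\pi/\theta$ itself suffices for $\theta=\pi/2$ and for several classes of operators at other angles, but not in general. We also obtain a Lov\'asz bound in every local dimension, and entanglement witnesses with unbounded violation built from Heisenberg-Weyl observables of two odd-dimensional qudits.
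\end{abstract}

\maketitle

\emph{Introduction.} Incompatible observables cannot all have large mean values in the same state. For pairwise anti-commuting Pauli operators $P_j$ this is expressed by
\begin{equation}\label{eq:pauli}
\sum_j\mean{P_j}^2\le1 ,
\end{equation}
however many operators and qubits are involved. The inequality is used in entanglement detection, entropic uncertainty relations, Bell monogamy and shadow tomography \cite{TG,WW,Kurzynski,KGKB}. For an arbitrary set of Pauli operators the right-hand side can be replaced by the Lov\'asz number of the anti-commutation graph \cite{HO,GHG,XSW}, which has led to tolerant tests for stabilizer states \cite{BDH}.

Beyond qubits, Heisenberg-Weyl (HW) operators commute up to phases that are rarely equal to $-1$. Asadian, Erker, Huber and Kl\"ockl \cite{AEHK} built a Hermitian Bloch basis from them and extended Eq.~\eqref{eq:pauli} to
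\begin{equation}\label{eq:source}
\sum_{j=1}^n\mean{\Q_j}^2\le q_{\max}^2+\frac12\Big(\sum_{j\ne k}\|\{\Q_j,\Q_k\}\|^2\Big)^{1/2},
\end{equation}
where $q_{\max}^2\le2$. If the anti-commutators are of order one, the last term is of order $n$, like the trivial bound. Exact anti-commutativity, on the other hand, is impossible in odd dimension and is limited to three displacements of one qudit or mode \cite{AEHK}.

Other known results for general phases concern pairs of operators \cite{MS,GNW} or sets that form a group \cite{MKA}. A convergent semidefinite hierarchy treats any given set numerically \cite{MH}. The sizes of non-commuting sets are studied in Ref.~\cite{SY}, and dilation theory compares sets whose phase matrices are close in operator norm \cite{GS,GPSS}. To our knowledge, no counterpart of Eq.~\eqref{eq:pauli} that is uniform in the number of operators and qudits has been given for general non-commuting HW operators.

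Here we prove such a counterpart. The right-hand side stays equal to one, and the commutation phases determine the exponent. We first find the best exponent to within a factor of two for arbitrary sets. We then determine it exactly for several classes. Finally we treat nearly anti-commuting sets and apply the results to entanglement detection. All proofs are given in the Appendix.

\emph{Displacements and commutation phases.} The clock and shift operators of a qudit satisfy $ZX=e^{2\pi i/d}XZ$, and its displacement operators are $\D(l,m)=e^{-i\pi lm/d}Z^lX^m$. With $\alpha=\sqrt{\pi/d}\,(m+il)$ they obey
\begin{equation}\label{eq:weyl}
\D(\alpha)\D(\beta)=e^{2i\Im(\alpha\beta^*)}\D(\beta)\D(\alpha),
\end{equation}
as do the displacements of a bosonic mode. An \emph{HW string} is a tensor product of displacements of any number of qudits of the same dimension $d$. The HW observables of Ref.~\cite{AEHK} are $\Q(\alpha)=\chi\D(\alpha)+\chi^*\D^\dag(\alpha)$ with $\chi=(1+i)/2$. Since
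\begin{equation}\label{eq:QD}
\mean{\Q(\alpha)}^2+\mean{\Q(-\alpha)}^2=2|\mean{\D(\alpha)}|^2 ,
\end{equation}
bounds on displacements are bounds on the Bloch vector.

By a \emph{family} we mean unitaries $U_1,\dots,U_n$ on any Hilbert space such that
\begin{equation}
U_jU_k=e^{i\theta_{jk}}U_kU_j .
\end{equation}
Conditions on the phases $\theta_{jk}$ are read modulo $2\pi$. The family has \emph{gap} $\theta$ if $\theta_{jk}\in[\theta,2\pi-\theta]$ for all $j\neq k$. Anti-commuting operators have gap $\pi$, and every set of pairwise non-commuting HW strings has gap $2\pi/d$.

\emph{Non-commutativity bound.} Our main result assumes only a gap.

\begin{theorem}\label{thm:main}
Let $0<\theta<\pi$.

(a) Every family with gap $\theta$ satisfies, in every state,
\begin{equation}\label{eq:main}
\sum_{j=1}^n|\mean{U_j}|^{p}\le1,\qquad p=4\Big\lceil\frac\pi\theta\Big\rceil-4<\frac{4\pi}{\theta}.
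\end{equation}

(b) For $0<r<2\pi/\theta$, the sum $\sum_j|\mean{U_j}|^r$ is unbounded over states and families with gap $\theta$. This is already so for displacements of one mode, or of one qudit of unrestricted dimension. If $\theta=2\pi/d$, it is also so for HW strings of the fixed local dimension $d$.
\end{theorem}

Let $p_d$ be the least exponent for which $\sum_j|\mean{U_j}|^{p_d}\le1$ holds for all sets of pairwise non-commuting HW strings in dimension $d$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:pd}
d\le p_d\le\begin{cases}2d-2,& d\ge3\text{ odd},\\ 2d-4,& d\ge4\text{ even}.\end{cases}
\end{equation}
In particular $p_4=4$. The constant in Eq.~\eqref{eq:main} cannot be lowered, since one term alone can approach one.

Two consequences are immediate. At most $\epsilon^{-p}$ members of the family can have $|\mean{U_j}|\ge\epsilon$. Moreover, H\"older's inequality and Eq.~\eqref{eq:QD} give
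\begin{equation}
\sum_{j=1}^n\big[\mean{\Q(\alpha_j)}^2+\mean{\Q(-\alpha_j)}^2\big]\le2n^{1-2/p}
\end{equation}
for displacements with gap $\theta$. Unlike Eq.~\eqref{eq:source}, this bound is sublinear in $n$ for every gap.

Sets with commuting pairs are described by their non-commutation graph $\Gamma$, in which $j$ and $k$ are adjacent if $U_jU_k\neq U_kU_j$. Its Lov\'asz number $\vartheta(\Gamma)$ is the largest possible eigenvalue of a real positive semidefinite matrix with unit diagonal and zeros on the edges of $\Gamma$.

\begin{theorem}\label{thm:lovasz}
Any finite set of HW strings of local dimension $d\ge2$ satisfies, in every state,
\begin{equation}
\sum_j|\mean{U_j}|^{2d-2}\le\vartheta(\Gamma).
\end{equation}
\end{theorem}

For $d=2$ this is the bound of Refs.~\cite{HO,GHG}. Complete graphs have $\vartheta=1$, so by Eq.~\eqref{eq:pd} the exponent must grow linearly with $d$.

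\emph{The optimal exponent.} The lower limit in Theorem~\ref{thm:main} is reached in the following cases. The first two refer to an ordering of the operators, which we are free to choose.

\begin{theorem}\label{thm:sharp}
Let $\theta>0$, and let a family satisfy one of the following conditions, where $m$ is a positive integer.
\begin{itemize}
\item[(i)] $\theta\le\pi/2$, and $\theta_{jk}\in[\theta,\theta+\pi]$ for all $j<k$.
\item[(ii)] $\theta\le\pi$, and $\theta_{jk}=\theta$ for all $j<k$.
\item[(iii)] $\theta=\pi/m$, and $\theta_{jk}$ is an odd multiple of $\theta$ for all $j\ne k$.
\item[(iv)] $\theta=\pi/(2m)$, and $\theta_{jk}\in[-3\theta,-\theta]\cup[\theta,3\theta]$ for all $j\neq k$.
\end{itemize}
Then, in every state,
\begin{equation}\label{eq:sharp}
\sum_{j=1}^n|\mean{U_j}|^{2\pi/\theta}\le1 .
\end{equation}
In each class the sum becomes unbounded if the exponent is decreased.
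\end{theorem}

Condition (i) lets each phase vary independently over half of the circle. Condition (ii) includes the $\mathbb Z_d$ parafermion operators, and at $\theta=\pi$ it returns Eq.~\eqref{eq:pauli}. One might expect Eq.~\eqref{eq:sharp} to hold for every family with gap $\theta$, but it does not.

\begin{proposition}\label{prop:fail}
For $d=5$ and $\theta=4\pi/5$, the sum $\sum_j|\mean{U_j}|^{2\pi/\theta}$ is unbounded over states and families of HW strings with $\theta_{jk}=\pm\theta$ for all $j\ne k$.
\end{proposition}

Thus the signs of the phases can change the best exponent even when their moduli are fixed.

\emph{Approximate anti-commutativity and entanglement detection.} Theorem~\ref{thm:sharp} rests on an inequality that quantifies the cost of shifting the phases.

\begin{theorem}\label{thm:shift}
Let $E$ be a real antisymmetric and $S$ a real symmetric $n\times n$ matrix with $S+iE\ge0$. If a family has $\theta_{jk}+E_{jk}=\pi$ for all $j\ne k$, then
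\begin{equation}\label{eq:two}
\sum_je^{-S_{jj}/2}\,|\mean{U_j}|^2\le1 .
\end{equation}
If it has $\cos(\theta_{jk}+E_{jk})\le0$ for all $j\neq k$, then
\begin{equation}\label{eq:four}
\sum_je^{-S_{jj}}\,|\mean{U_j}|^4\le1 .
\end{equation}
\end{theorem}

Physically, the shift $E$ is supplied by displacing ancillary modes in the vacuum. This idea is taken from Refs.~\cite{GS,GPSS}, and Eq.~\eqref{eq:two} with $S=\|E\|\mathbbm 1$ can be deduced from the dilation theorem of Ref.~\cite{GPSS}. We need the freedom to choose $S$: for the shifts behind Theorem~\ref{thm:sharp}, $\|E\|$ grows linearly in $n$, whereas $S_{jj}$ can be kept logarithmic.

Now let two parties hold families $U_j$ and $V_j$, each obeying $\sum_j|\mean{\cdot}|^2\le C$ in all states. The Cauchy-Schwarz inequality for product states, followed by convexity, shows as in Ref.~\cite{AEHK} that separable states satisfy
\begin{equation}\label{eq:witness}
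\sum_{j=1}^n|\mean{U_j\otimes V_j}|\le C .
\end{equation}
Take $n\ge2$ pairwise non-commuting HW strings and let $V_j=U_j^*$ be their complex conjugates. The maximally entangled state, mixed with white noise at visibility $v$, gives the value $vn$. Since $C=n^{1-2/p_d}$ is admissible, \emph{every} such set detects it for $v>n^{-2/p_d}$.

\emph{Example.} Large families that are almost as strong as anti-commuting ones exist in a single qudit. Fix integers $g,n\ge2$ and $t$, put $d=g^{n-1}$, and define for $j=0,\dots,n-1$
\begin{equation}\label{eq:family}
U_j=\D\Big(g^j,\;t\,\frac{d-g^{n-1-j}}{g-1}\Big).
\end{equation}
The phases are (see Appendix Sec.~II)
\begin{equation}\label{eq:phases}
\theta_{jk}=\varphi\,(1-g^{j-k})\quad(j<k),\qquad\varphi=\frac{2\pi t}{g-1}.
\end{equation}
For odd $g$ and $t=(g-1)/2$, Theorem~\ref{thm:shift} yields
\begin{equation}\label{eq:example}
\sum_{j=0}^{n-1}|\mean{U_j}|^2\le\frac{g+1}{g-1}
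\end{equation}
for every $n$. The same amplitudes give the same bound for one mode.

The dimension is odd here, so no two of the operators anti-commute. Nevertheless the maximally entangled state violates Eq.~\eqref{eq:witness} by the factor $n(g-1)/(g+1)$. No criterion of the form \eqref{eq:witness} with unitary $U_j,V_j$ can be violated by more than the factor $n$. In terms of HW observables alone, separable states obey
\begin{equation}
\sum_{j=0}^{n-1}|\mean{\Q(\alpha_j)\otimes\Q(\alpha_j)^*}|\le2\,\frac{g+1}{g-1},
\end{equation}
while the maximally entangled state gives $n$. Visibility thresholds of order $1/n$ are also reached with anti-commuting qubit Pauli operators, by Eq.~\eqref{eq:pauli}, and with $n$ mutually unbiased bases \cite{Spengler}. The present criterion needs only mean values of displacements, which are the quantities measured in the Ramsey scheme of Ref.~\cite{AEHK}.

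Small sets benefit as well. For the three correlators in $d=9$ considered in Ref.~\cite{AEHK}, the separable bound falls from $2.41987$ to $2\cdot3^{1/9}<2.26$. Using the corresponding displacement correlators lowers the required visibility from about $0.81$ to below $0.38$ (see Appendix Sec.~VI).

\emph{Conclusions.} The anti-commutativity bound survives, with the same constant, whenever the commutation phases stay away from zero. The exponent it requires is of order $1/\theta$, and hence of order $d$ for non-commuting HW strings. We have found the exact exponent for gap $\pi/2$ and for the classes in Theorem~\ref{thm:sharp}. For unrestricted families with other gaps $\theta<\pi$ we have determined it only to within a factor of two. In particular, we do not know whether $p_d=d$ for all $d$, or whether Eq.~\eqref{eq:sharp} holds for all families with gap $\theta<\pi/2$.

\begin{widetext}
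\section{Appendix}

Section I proves Theorems~\ref{thm:main}(a), \ref{thm:lovasz} and \ref{thm:shift}. Section II collects some explicit computations. Section III proves Eq.~\eqref{eq:sharp}, and Sec.~IV proves the lower bounds on the exponents. Section V proves Proposition~\ref{prop:fail}, and Sec.~VI treats the examples.

\subsection{I. Bounds from products of Gram matrices}

Multiplying $U_j$ by a scalar of modulus one changes neither $\theta_{jk}$ nor $|\mean{U_j}|$. We therefore assume $a_j:=\mean{U_j}\ge0$. Define
\begin{equation}
G_{jk}=\mean{U_j^\dag U_k},\qquad G'_{jk}=\mean{U_kU_j^\dag}=e^{i\theta_{jk}}G_{jk}.
\end{equation}
The last equality follows on multiplying $U_jU_k=e^{i\theta_{jk}}U_kU_j$ by $U_j^\dag$ from both sides. Both matrices have unit diagonal. For $c\in\mathbb C^n$ and $A=\sum_kc_kU_k$, the numbers $c^\dag Gc=\mean{A^\dag A}$ and $c^\dag G'c=\mean{AA^\dag}$ are both at least $|\mean A|^2=|a^Tc|^2$. As $a$ is real, it follows that
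\begin{equation}\label{eq:gram}
G\ge aa^T,\qquad G'\ge aa^T,\qquad G^*\ge aa^T ,
\end{equation}
where $*$ denotes entrywise complex conjugation.

We write $\circ$ for entrywise products and powers, with the zeroth power equal to the all-ones matrix. If $A\ge xx^T$ and $B\ge yy^T$ for real vectors $x,y$, then
\begin{equation}\label{eq:schur}
A\circ B\ge(x\circ y)(x\circ y)^T .
\end{equation}
Indeed, the difference is $(A-xx^T)\circ B+xx^T\circ(B-yy^T)$, which is positive semidefinite by the Schur product theorem.

\begin{lemma}\label{lem:basic}
Let $M\ge bb^T$, where $b_j\ge0$, $M_{jj}>0$, and $\Re M_{jk}\le0$ for $j\ne k$. Then $\sum_jb_j^2/M_{jj}\le1$.
\end{lemma}

\begin{proof}
Call the sum $\sigma$ and put $c_j=b_j/M_{jj}\ge0$. Then $\sigma^2=(b^Tc)^2\le c^TMc\le\sum_jc_j^2M_{jj}=\sigma$.
\end{proof}

The next proof follows the linear programming method for spherical codes \cite{DGS}. Its polynomial is a periodic version of an extremal function of Logan \cite{Logan}.

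\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $N=\lceil\pi/\theta\rceil\ge2$, $s_\nu=\sin(\nu\pi/N)$, and
\[
P(x)=\sum_{\nu=1}^{N-1}s_\nu\cos\nu x .
\]
All coefficients of $P$ are positive. From $s_0=s_N=0$, $s_{N-1}=s_1$ and $s_{\nu-1}+s_{\nu+1}=2s_\nu\cos(\pi/N)$ we obtain
\begin{equation}
2\Big(\cos x-\cos\frac\pi N\Big)P(x)=s_1\,(1+\cos Nx)\ge0 .
\end{equation}
Hence $P\le0$ on $(\pi/N,2\pi-\pi/N)$, and by continuity on its closure. This closed interval contains $[\theta,2\pi-\theta]$. Now set
\begin{equation}
M=\frac1{P(0)}\sum_{\nu=1}^{N-1}s_\nu\;(G^*)^{\circ(N-1)}\circ G^{\circ(N-1-\nu)}\circ(G')^{\circ\nu}.
\end{equation}
This is a convex combination of entrywise products of $2N-2$ matrices from Eq.~\eqref{eq:gram}. By Eq.~\eqref{eq:schur}, $M\ge bb^T$ with $b_j=a_j^{2N-2}$. Furthermore $M_{jj}=1$, and
\[
\Re M_{jk}=|G_{jk}|^{2N-2}\,\frac{P(\theta_{jk})}{P(0)}\le0\qquad(j\ne k).
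\]
Lemma~\ref{lem:basic} gives $\sum_ja_j^{4N-4}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lovasz}]
Set
\[
M=\frac1d\sum_{\nu=0}^{d-1}G^{\circ(d-1-\nu)}\circ(G')^{\circ\nu},\qquad\text{so that}\qquad M_{jk}=G_{jk}^{d-1}\;\frac1d\sum_{\nu=0}^{d-1}e^{i\nu\theta_{jk}} .
\]
On an edge of $\Gamma$, $e^{i\theta_{jk}}$ is a $d$th root of unity other than $1$, so $M_{jk}=0$. Also $M_{jj}=1$ and $M\ge bb^T$ with $b_j=a_j^{d-1}$. The real matrix $(M+M^*)/2$ has the same three properties. Its largest eigenvalue is therefore at least $b^Tb=\sum_ja_j^{2d-2}$ and at most $\vartheta(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Define $K_{jk}=\exp[(S_{jk}+iE_{jk})/2]$. Every term of the entrywise exponential series is positive semidefinite, so $K$ and $K^*$ both dominate the all-ones matrix.

Under the first hypothesis take $M=(G\circ K^*+G'\circ K)/2$. Then $M\ge aa^T$ by Eq.~\eqref{eq:schur}, and
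\[
M_{jk}=\tfrac12\,G_{jk}K^*_{jk}\big(1+e^{i(\theta_{jk}+E_{jk})}\big)=\delta_{jk}\,e^{S_{jj}/2}.
\]
Lemma~\ref{lem:basic} gives Eq.~\eqref{eq:two}.

Under the second hypothesis take $M=G^*\circ G'\circ K\circ K$. Then $M\ge bb^T$ with $b_j=a_j^2$, the diagonal is $M_{jj}=e^{S_{jj}}$, and
\[
\Re M_{jk}=|G_{jk}|^2e^{S_{jk}}\cos(\theta_{jk}+E_{jk})\le0\qquad(j\neq k).
\]
Lemma~\ref{lem:basic} gives Eq.~\eqref{eq:four}.
\end{proof}

\subsection{II. Explicit phase matrices}

We use the real antisymmetric $n\times n$ matrices
\begin{equation}
T_{jk}=\sgn(k-j),\qquad F_{jk}=\sgn(k-j)\,g^{-|k-j|}\quad(g\ge2).
\end{equation}

\begin{lemma}\label{lem:TF}
There are real symmetric matrices $R$ and $R'$ with $R\pm iT\ge0$ and $R'\pm iF\ge0$ such that, for all $j$,
\begin{equation}
R_{jj}\le\frac2\pi\ln(4n),\qquad R'_{jj}=\frac2\pi\ln\frac{g+1}{g-1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $R=|iT|=(-T^2)^{1/2}$, which is real and satisfies $R\pm iT\ge0$. For $n=1$ it vanishes, so let $n\ge2$. If $z^n=-1$, then
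\[
\sum_{k=1}^nT_{jk}z^k=z^j\sum_{s=1}^{n-1}z^s=\frac{1+z}{1-z}\,z^j .
\]
The $n$ values $z=e^{i\pi(2l-1)/n}$ thus give an orthonormal eigenbasis $(z^k/\sqrt n)_k$ of $T$. All its entries have modulus $1/\sqrt n$, so
\[
R_{jj}=\frac1n\sum_{l=1}^n\Big|\cot\frac{(2l-1)\pi}{2n}\Big|
=\frac2n\sum_{l=1}^{\lfloor n/2\rfloor}\cot\frac{(2l-1)\pi}{2n}
\le\frac4\pi\sum_{l=1}^{\lfloor n/2\rfloor}\frac1{2l-1}
\le\frac4\pi\Big(1+\frac12\ln\frac n2\Big)\le\frac2\pi\ln(4n).
\]
Here we used $\cot x\le1/x$ on $(0,\pi/2]$, then $1/(2l-1)\le\frac12\int_{2l-2}^{2l}dx/x$ for $l\ge2$, and finally $e^2<8$.

For $F$, consider the odd function
\[
h(x)=2\sum_{s\ge1}g^{-s}\sin sx=\frac{2g\sin x}{g^2-2g\cos x+1},\qquad\text{for which}\qquad iF_{jk}=\frac1{2\pi}\int_{-\pi}^{\pi}h(x)\,e^{i(k-j)x}\,dx .
\]
Define $R'_{jk}$ by the same integral with $|h|$ in place of $h$. It is real symmetric because $|h|$ is even, and $R'\pm iF\ge0$ because $|h|\pm h\ge0$. Its diagonal entries are $\frac1\pi\int_0^\pi h\,dx=\frac1\pi\big[\ln(g^2-2g\cos x+1)\big]_0^\pi$, which is the stated value.
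\end{proof}

We also verify Eq.~\eqref{eq:phases}. Write the operators \eqref{eq:family} as $\D(l_j,m_j)$. Each $m_j$ is an integer, since $g-1$ divides any difference of nonnegative powers of $g$. Equation~\eqref{eq:weyl} gives $\theta_{jk}=2\pi(l_jm_k-l_km_j)/d$. For $j<k$,
\[
\frac{l_km_j}d=t\,\frac{g^k-g^{k-j}}{g-1}\in\mathbb Z,\qquad
\frac{l_jm_k}d=t\,\frac{g^j-g^{j-k}}{g-1}\equiv t\,\frac{1-g^{j-k}}{g-1}\pmod 1 .
\]
Hence the phase matrix of the family \eqref{eq:family} is $\varphi\,(T-F)$.

\subsection{III. The inequality with exponent $2\pi/\theta$}

Throughout this section $p=2\pi/\theta$ and $a_j=|\mean{U_j}|$.

\emph{Cases (iii) and (iv).} The family $U_j^{\otimes m}$ has phases $m\theta_{jk}$, and its mean values in $\rho^{\otimes m}$ have moduli $a_j^m$. In case (iii) it is anti-commuting, and Eq.~\eqref{eq:two} with $S=E=0$ gives $\sum_ja_j^{2m}\le1$. In case (iv) we have $\cos m\theta_{jk}\le0$, and Eq.~\eqref{eq:four} with $S=E=0$ gives $\sum_ja_j^{4m}\le1$. Both exponents equal $p$.

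\emph{Cases (i) and (ii), up to a logarithm.} In case (i), apply Eq.~\eqref{eq:four} with $E=(\pi/2-\theta)T$ and $S=(\pi/2-\theta)R$. This is allowed because $\theta_{jk}+E_{jk}\in[\pi/2,3\pi/2]$ for $j<k$. In case (ii), apply Eq.~\eqref{eq:two} with $E=(\pi-\theta)T$ and $S=(\pi-\theta)R$. By Lemma~\ref{lem:TF},
\begin{equation}\label{eq:weak}
\sum_{j=1}^na_j^r\le(4n)^{1-r/p},
\end{equation}
with $r=4$ in case (i) and $r=2$ in case (ii).

Every subfamily, with the inherited order, satisfies the same hypothesis. Let $a_{(k)}$ be the $k$th largest of the $a_j$. Applying Eq.~\eqref{eq:weak} to the $k$ operators with the largest $a_j$ gives $k\,a_{(k)}^r\le(4k)^{1-r/p}$. Thus $a_{(k)}^p\le c_\theta/k$ with $c_\theta=4^{p/r-1}$, and
\begin{equation}\label{eq:log}
\sum_{j=1}^na_j^p\le c_\theta\,(1+\ln n)
\end{equation}
for every family in the class and every state.

\emph{Removing the logarithm.} We use the lexicographic product, which was realized for Pauli operators in Ref.~\cite{XSW}. Ref.~\cite{SLH} combines its powers with a harmonic-sum estimate in order to amplify a counterexample. The same mechanism here removes the loss in Eq.~\eqref{eq:log}.

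Let $U=(U_j)_{j\le n}$ be a family on $\mathcal H$ and $V=(V_x)$ a family on $\mathcal H'$. Define the family $U[V]$ on $\mathcal H\otimes\mathcal H'^{\otimes n}$ by
\begin{equation}\label{eq:lex}
W_{(j,x)}=U_j\otimes V_x^{(j)},
\end{equation}
where $V_x^{(j)}$ acts as $V_x$ on the $j$th copy of $\mathcal H'$ and trivially on the others. Order the indices lexicographically. For $(j,x)<(k,y)$, the commutation phase is that of $U_j,U_k$ if $j<k$, and that of $V_x,V_y$ if $j=k$. Each of the classes (i) and (ii) is therefore closed under this product. In the state $\rho\otimes\rho'^{\otimes n}$ we have $\mean{W_{(j,x)}}=\mean{U_j}_\rho\mean{V_x}_{\rho'}$.

Given $U$ and $\rho$, put $\sigma=\sum_ja_j^p$. The $L$-fold product $U[U[\cdots]]$ has $n^L$ members, and in the corresponding product state their $p$th powers sum to $\sigma^L$. Equation~\eqref{eq:log} gives $\sigma^L\le c_\theta(1+L\ln n)$ for all $L$. Letting $L\to\infty$ shows $\sigma\le1$. This proves Eq.~\eqref{eq:sharp}. \qed

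\subsection{IV. Lower bounds on the exponent}

Vacuum expectation values give lower bounds for bosonic displacements. The next lemma transfers them to any family with the same phases, including finite-dimensional ones. For Pauli operators, independence of the realization was shown in Ref.~\cite{XSW}. Related tensor product arguments appear in Refs.~\cite{GS,GPSS}.

\begin{lemma}\label{lem:lower}
Let the phases of a family $U$ be represented by a real antisymmetric matrix $\Theta$, and let $S$ be real symmetric with $S+i\Theta\ge0$. Then, for $r\ge1$,
\[
\sup_\rho\sum_j|\mean{U_j}|^r\ge\sum_je^{-rS_{jj}/4}.
\]
\end{lemma}

\begin{proof}
Choose vectors $\alpha_j\in\mathbb C^n$ with $\sum_s\alpha_{js}\alpha_{ks}^*=(S_{jk}+i\Theta_{jk})/2$, and let $V_j=\bigotimes_s\D(\alpha_{js})$ act on $n$ modes. By Eq.~\eqref{eq:weyl}, $V$ has the same phases as $U$. The vacuum expectation value of $V_j$ is $e^{-\|\alpha_j\|^2/2}=e^{-S_{jj}/4}$. It remains to show that $\mu(U)=\mu(V)$, where
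\[
\mu(U):=\sup_\rho\Big(\sum_j|\mean{U_j}|^r\Big)^{1/r}=\sup_{\|c\|_{r'}\le1}\Big\|\frac12\sum_j\big(c_jU_j+c_j^*U_j^\dag\big)\Big\| ,
\]
and $r'$ is the exponent dual to $r$.

Let $C_1,\dots,C_n$ be commuting unitaries on another space. By the spectral theorem, the norm of the Hermitian part of $\sum_jc_jU_j\otimes C_j$ is the maximum of the norm of the Hermitian part of $\sum_jc_jz_jU_j$, taken over $z$ in the joint spectrum of the $C_j$. Since $|z_j|=1$, the supremum over $c$ gives $\mu(U\otimes C)=\mu(U)$. The same holds for $V$ in place of $U$.

The complex conjugates $V_j^*$ have phases $-\Theta$. Hence the operators $V_j^*\otimes V_j$ commute with each other, and so do the operators $U_j\otimes V_j^*$. Grouping the factors in these two ways yields $\mu(U)=\mu(U\otimes V^*\otimes V)=\mu(V)$.
\end{proof}

Since $|\mean{U_j}|\le1$, lowering $r$ can only increase $\sum_j|\mean{U_j}|^r$. It is therefore enough to prove unboundedness for $1\le r<2\pi/\theta$.

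\emph{Optimality in Theorem~\ref{thm:sharp}.} Families with $\Theta=\theta T$ exist for all $n$, by the construction in Lemma~\ref{lem:lower}. They belong to each of the four classes at the respective values of $\theta$. With $S=\theta R$, Lemmas~\ref{lem:TF} and \ref{lem:lower} give
\begin{equation}\label{eq:growth}
\sup_\rho\sum_{j=1}^n|\mean{U_j}|^r\ge n\,(4n)^{-r\theta/(2\pi)},
\end{equation}
which tends to infinity with $n$. \qed

\emph{Proof of Theorem~\ref{thm:main}(b).} For $\theta=2\pi/d$, the HW strings $U_j=X^{\otimes(j-1)}\otimes Z\otimes\mathbbm 1^{\otimes(n-j)}$ have $\Theta=\theta T$, so Eq.~\eqref{eq:growth} applies to them.

For one qudit or one mode, use the amplitudes in Eq.~\eqref{eq:family}. As $\theta<\min(\pi,2\pi/r)$, we can fix a large $g$ and an integer $t$ such that
\[
\theta\le\varphi\,(1-1/g)\qquad\text{and}\qquad\varphi<\min(\pi,2\pi/r).
\]
By Eq.~\eqref{eq:phases} the family has gap $\theta$ for every $n$. Apply Lemma~\ref{lem:lower} with $\Theta=\varphi(T-F)$ and $S=\varphi(R+R')$. Because $(g+1)/(g-1)\le3$, we have $S_{jj}\le(2\varphi/\pi)\ln(12n)$. The supremum is thus at least $n(12n)^{-r\varphi/(2\pi)}$, which tends to infinity. \qed

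\subsection{V. Failure of the exponent $2\pi/\theta$ for arbitrary signs}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $d=5$ and $q=e^{4\pi i/5}$. The operators $V_1=Z^2$, $V_2=X$ and $V_3=(V_1V_2)^{-1}$ satisfy
\[
V_jV_{j+1}=q\,V_{j+1}V_j ,
\]
with indices taken modulo $3$. Let $W_0$ be the family consisting of $X$ alone, and put $W_{L+1}=V[W_L]$ as in Eq.~\eqref{eq:lex}. Up to scalar factors, $W_L$ consists of $3^L$ HW strings, and all its phases are $\pm4\pi/5$. The sums $H_L$ of the members of $W_L$ obey
\[
H_{L+1}=\sum_{j=1}^3V_j\otimes H_L^{(j)} .
\]

We claim that there are orthonormal vectors $\ket u,\ket w$ with $\bra wH_L\ket u=\kappa^L$, where $\kappa=2\cos(\pi/15)$. For $L=0$ take $\ket0$ and $\ket1$. Suppose the claim holds for $L$. In the threefold tensor product, let $\ket{e_j}$ have the factor $w$ at position $j$ and $u$ elsewhere. Let $\ket{f_j}$ have $w$ at positions $j,j+1$ and $u$ at the remaining position. These six vectors are orthonormal. With $\zeta=e^{-2\pi i/3}$, define the unit vector
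\[
\ket{u'}=\frac1{\sqrt3}\sum_{j=1}^3\zeta^j\,V_j\ket0\otimes\ket{e_j}.
\]
The matrix element $\bra{f_j}H_L^{(s)}\ket{e_k}$ vanishes unless the two product vectors agree outside position $s$. That happens exactly when $\{s,k\}=\{j,j+1\}$, and the element then equals $\kappa^L$. For the projector $\Pi=\mathbbm1\otimes\sum_j\ket{f_j}\bra{f_j}$ we get
\[
\Pi H_{L+1}\ket{u'}=\frac{\kappa^L}{\sqrt3}\sum_j\big(\zeta^jV_{j+1}V_j+\zeta^{j+1}V_jV_{j+1}\big)\ket0\otimes\ket{f_j}
=\frac{\kappa^L(1+\zeta q)}{\sqrt3}\sum_j\zeta^j\,V_{j+1}V_j\ket0\otimes\ket{f_j}.
\]
Since $\zeta q=e^{2\pi i/15}$, this vector has norm $\kappa^{L+1}$. Its normalization $\ket{w'}$ is orthogonal to $\ket{u'}$ and satisfies $\bra{w'}H_{L+1}\ket{u'}=\kappa^{L+1}$. This proves the claim.

Hence $\|H_L\|\ge\kappa^L$. The Hermitian or the anti-Hermitian part of $H_L$ has at least half this norm, so some state has $|\mean{H_L}|\ge\kappa^L/2$. In that state H\"older's inequality gives
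\[
\Big(\sum_{U\in W_L}|\mean U|^{5/2}\Big)^{2/5}\ge3^{-3L/5}\sum_{U\in W_L}|\mean U|\ge\frac12\Big(\frac{\kappa}{3^{3/5}}\Big)^L .
\]
The right-hand side tends to infinity because $\kappa>1.95$ and $3^{3/5}<1.94$. As $2\pi/\theta=5/2$, the proposition follows.
\end{proof}

\subsection{VI. Entanglement detection examples}

\emph{One qudit of dimension $g^{n-1}$.}--- For odd $g$ and $t=(g-1)/2$ we have $\varphi=\pi$, so the family \eqref{eq:family} has phase matrix $\pi(T-F)$. Equation~\eqref{eq:two} applies with $E=\pi F$ and $S=\pi R'$. By Lemma~\ref{lem:TF}, $e^{S_{jj}/2}=(g+1)/(g-1)$, which proves Eq.~\eqref{eq:example}. The conjugate family obeys the same bound, since $\mean{U_j^*}_\rho$ is the complex conjugate of $\mean{U_j}_{\rho^*}$. By Eq.~\eqref{eq:QD}, passing to HW observables multiplies the bound by at most two.

In the state $\ket{\phi_d}=d^{-1/2}\sum_k\ket{kk}$ one has $\mean{A\otimes A^*}=\Tr(AA^\dag)/d$. This equals one for $A=U_j$ and for $A=\Q(\alpha_j)$. All these operators are traceless, so white noise does not contribute.

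\emph{Maximally entangled state in $d=9$.}--- The example of Ref.~\cite{AEHK} pairs the labels $(l,m)=(1,0),(1,4),(0,4)$ of the first party with $(8,0),(8,4),(0,4)$ of the second. In this order the first triple has $\theta_{jk}=8\pi/9$ for all $j<k$. The second triple has the same property in the reverse order. Theorem~\ref{thm:sharp}(ii) applies with exponent $9/4$, and H\"older's inequality gives $\sum_j|\mean{\D_j}|^2\le3^{1/9}$ for each party. Separable states therefore satisfy
\[
\sum_{j=1}^3|\mean{\Q^A_j\otimes\Q^B_j}|\le2\cdot3^{1/9}<2.26,\qquad
\sum_{j=1}^3|\mean{\D^A_j\otimes\D^B_j}|\le3^{1/9}<1.13 .
\]
At visibility $v$ both sums equal $3v$. The second inequality detects entanglement for all $v>3^{-8/9}\approx0.377$.

\end{widetext}

\end{document}
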